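\documentclass[prl,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\eqn}[1]{Eq.~(\ref{#1})}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Quantum nondemolition measurement as phase estimation,
and the size of the meter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Phase estimation is known to be a quantum nondemolition measurement, in which
the control register serves as the meter. We prove the converse: a circuit
which calls an unknown unitary on a large enough target, and disturbs none of
its eigenstates, is equivalent to a phase estimation circuit with the same
number of calls and the same meter. We then find how large the meter must be,
allowing arbitrary intermediate measurements and feedforward. Reproducing
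$m$-bit phase estimation with a general control state takes $m/2$ qubits, to
within one. No fixed number of qubits attains the optimal confidence, even
asymptotically, and $\Theta(\log\log(1/\eta))$ qubits are necessary and
sufficient to come within $\eta$ of it.
\end{abstract}

\maketitle

Many quantum algorithms work by measuring an eigenvalue of a unitary operator,
using the phase estimation algorithm \cite{Kitaev95,Cleve98}. Measuring an
observable while preserving its eigenstates is also the aim of quantum
nondemolition (QND) measurement \cite{Caves80}. Travaglione, Milburn and Ralph
showed that phase estimation, with either discrete or continuous variables,
meets the criteria for a QND measurement, with the control register as the
meter \cite{Travaglione02}. This leaves open whether there are other QND
measurements of an unknown unitary, and how large a meter is needed.

The second question has attracted attention because logical qubits are scarce.
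The semiclassical Fourier transform lets the textbook algorithm run on one
recycled qubit \cite{Griffiths96}. Najafi, Costa and Berry showed that two
qubits give the least possible Holevo variance \cite{Najafi23}. The best
confidence interval is given by a prolate spheroidal control state
\cite{Imai09,Patel24}, and Kristjuhan and Berry found numerically that three
qubits approximate this measurement very well \cite{Kristjuhan26}. Further
matrix product constructions have followed \cite{Raveh26}, including one whose
bond dimension is proved to be independent of the length of the window
\cite{Multitaper26}. These results are all upper bounds. A large bond dimension
does not by itself give a lower bound, since a circuit might obtain the same
statistics without preparing the control state at all.

In this paper we first show that, on a large target, every QND measurement of
an unknown unitary is a phase estimation circuit. We then prove two lower
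bounds on the meter, which hold for all adaptive circuits. They match the
number of qubits in the matrix product method, to within an additive constant
for exact simulation and a constant factor for the optimal confidence. In
particular, the two qubit theorem for the variance has no counterpart for
confidence intervals, with three qubits or any other fixed number.

Consider a circuit acting on a \emph{target} $\CC^d$ and a \emph{meter}
$\CC^D$, with the meter initially in the state $\ket{0}$. The circuit
alternates between operations and calls. An \emph{operation} is any quantum
instrument on the two registers, with finitely many Kraus operators. A
\emph{call} is the gate
\begin{equation}
 (I-\Pi)\ot I+\Pi\ot U,
\end{equation}
where $\Pi$ is a projector on the meter and $U$ is the unknown unitary. There
are $N$ calls. All operations and projectors may depend on earlier outcomes,
and classical memory is unlimited. Weak measurements, resets, and temporary
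workspace between calls are therefore all allowed.

We may give each Kraus operator its own outcome, and finish by measuring the
meter in a basis. The histories of the circuit then form a tree. Each leaf $b$
determines the reported result, and has an operator $K_b(U)$ acting on the
target. We call the circuit QND if it returns every eigenstate unchanged,
\begin{equation}
 K_b(U)\ket{v}\in\CC\ket{v}\quad
 \mbox{for all $b$, all unitaries $U$, and all eigenstates $\ket{v}$ of $U$.}
 \tag{QND}
\end{equation}
This asks less than the back action evasion criterion used in
Ref.~\cite{Travaglione02}, which requires the interaction itself to commute
with the measured variable. Here the target may be disturbed, or borrowed as
memory, provided that it is restored by the end.

By a \emph{phase estimation circuit} we mean one whose operations act on the
meter alone. This includes the textbook algorithm, its iterative and adaptive
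versions, and quantum signal processing with a $D$ level ancilla
\cite{Laneve23,Lu24}. Every step of such a circuit commutes with $U$, and
\begin{equation}\label{poly}
 K_b(U)=f_b(U)
\end{equation}
for polynomials $f_b$ of degree at most $N$. On an eigenstate with eigenvalue
$z=e^{i\phi}$, the leaf $b$ has probability $|f_b(z)|^2$. The simplest example
is the Hadamard test, with $N=1$, $D=2$ and $f_\pm(z)=(1\pm z)/2$. Every phase
estimation circuit is QND, and our first result is the converse.
\begin{quote}
(R1) \emph{If $d\ge ND+2$, every QND circuit with $N$ calls and a $D$ level
meter has the same operators $K_b(U)$ as some phase estimation circuit with $N$
calls and a $D$ level meter.}
\end{quote}
Some condition on $d$ is needed. A meter with $D=2d$ can swap the target for a
fixed state, perform a Hadamard test on that state, and swap back. This circuit
is QND, but it measures a matrix element of $U$ and violates \eqn{poly}. The
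idea that gates on a large target lose their advantage also appears, in an
averaged and asymptotic form, in Ref.~\cite{MQSP26}. Our use of Gram matrices
below follows Barnum, Saks and Szegedy \cite{Barnum03}.

We divide the proof of (R1) into three steps. The first step is to derive
\eqn{poly}. The operator $K=K_b$ is a polynomial in the entries of $U$, so it
is defined for all $d\times d$ matrices. Take an orthonormal basis
$\ket{v_1},\dots,\ket{v_d}$ and put $U=\sum_i z_i\ket{v_i}\bra{v_i}$. By (QND),
$K(U)$ is diagonal in this basis when all $|z_i|=1$, and hence for all complex
$z_i$. Call its diagonal entries $\kappa_i$. The derivative of one call with
respect to $z_j$ is $\Pi\ot\ket{v_j}\bra{v_j}$, which has rank at most $D$. The
diagonal matrix $\partial K/\partial z_j$ therefore has rank at most
$ND\le d-2$, so that
\begin{equation}
 \prod_{i\ne j}\frac{\partial\kappa_i}{\partial z_j}=0 .
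\end{equation}
The factors are real analytic functions of the $z_i$ and the basis, which range
over a connected manifold. One factor must then vanish identically. Relabelling
the basis shows that $\partial\kappa_i/\partial z_j\equiv0$ for all $i\ne j$,
whence $\kappa_i=\bra{v_i}K(z_iI)\ket{v_i}$. Now $K(zI)$ is diagonal in every
basis, so it equals $f(z)I$ for a polynomial $f$. This proves \eqn{poly} for
unitary $U$. It follows for all matrices, because a polynomial in the entries
which vanishes on the unitary group is zero.

The second step is to show that the target supplies no extra memory. At a node
of the tree, let $\Psi(U):\CC^d\to\CC^D\ot\CC^d$ be the operator applied so
far. We claim that
\begin{equation}\label{gram}
 \Psi(U)=\sum_n X_nU^n,\qquad X_n^\dagger X_{n'}=G_{nn'}I,
\end{equation}
for constant operators $X_n$ and a scalar matrix $G$. Comparing ranks in the
second equation then gives $\operatorname{rank}G\le D$. The claim holds at the
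leaves by \eqn{poly}, and we work back towards the root.

Before an operation with Kraus operators $A_k$, the children are
$\Psi_k=A_k\Psi$. Thus $\Psi=\sum_kA_k^\dagger\Psi_k$ has the form
$\sum_nX_nU^n$. Setting $U=zI$ shows that the coefficients of $\Psi_k$ are
$A_kX_n$, and so \eqn{gram} holds with
\begin{equation}\label{split}
 G=\sum_kG^{(k)} ,
\end{equation}
where $G^{(k)}$ belongs to the $k$th child. Before a call, let the child have
coefficients $X'_n$ and matrix $G'$. For $\ket{j}$ in the range of $\Pi$ we have
\begin{equation}
 \sum_n\bra{j}X'_nU^n=U\bra{j}\Psi(U).
\end{equation}
Put $U=z\ket{v}\bra{v}$, apply both sides to the unit vector $\ket{v}$, and
compare powers of $z$. We find that $\bra{j}X'_0=0$, and that every $\ket{v}$
is an eigenvector of $\bra{j}X'_n$. Hence $\Pi X'_n=y_n\ot I$ for vectors $y_n$
in the range of $\Pi$, with $y_0=0$. The remaining parts $(I-\Pi)X'_n$ then
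satisfy the second equation in (\ref{gram}) with the scalar matrix
\begin{equation}
 G^0_{nn'}=G'_{nn'}-y_n^\dagger y_{n'},
\end{equation}
and comparing ranks gives $\operatorname{rank}G^0\le\dim\ker\Pi$. Undoing the
call yields \eqn{gram}, with
\begin{equation}\label{uncall}
 X_n=(I-\Pi)X'_n+y_{n+1}\ot I,\qquad
 G_{nn'}=G^0_{nn'}+y_{n+1}^\dagger y_{n'+1}.
\end{equation}

The third step builds the phase estimation circuit, starting from the root. We
arrange that its unnormalized meter state at each node is
$\psi(z)=\sum_n\psi_nz^n$, where the vectors $\psi_n\in\CC^D$ have Gram matrix
$G$. At the root this holds with $\psi=\ket{0}$. At an operation, choose
vectors $\psi^{(k)}_n\in\CC^D$ with Gram matrices $G^{(k)}$. By \eqn{split},
some isometry $\CC^D\to\bigoplus_k\CC^D$ sends each $\psi_n$ to
$\bigoplus_k\psi^{(k)}_n$, and we use its blocks as Kraus operators. At a call,
choose vectors $\psi_n^0\in\ker\Pi$ with Gram matrix $G^0$. By \eqn{uncall}, a
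unitary on the meter sends each $\psi_n$ to $\psi^0_n+y_{n+1}$. The call turns
these coefficients into $\psi_n^0+y_n$, whose Gram matrix is $G'$. At the leaf
$b$ the meter state is therefore $f_b(z)$ times a fixed unit vector, which
proves (R1).

It is now enough to bound the meter of a phase estimation circuit. By (R1), the
same bounds hold for all QND circuits with $d\ge ND+2$. Consider a node with
$k$ calls remaining, and let $f(z)$ be the vector of the amplitudes $f_b(z)$ at
the leaves below it. Then
\begin{equation}\label{cut}
 f(z)=R(z)\psi(z),\qquad \deg\psi\le N-k,\qquad \deg R\le k,
\end{equation}
where the matrix $R$, which describes the rest of the circuit, has $D$ columns
and is an isometry for $|z|=1$. Both lower bounds come from two consequences of
\eqn{cut}. Since $|f|^2=|\psi|^2$ has no frequency above $N-k$, the high
frequencies of the leaves must cancel, and this requires many different
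results. Since $R$ has only $D$ columns and low degree, too many different
results cannot occur.

We begin with exact simulation. Let $M=N+1$. Phase estimation with the
\emph{window} $w(z)=\sum_{n=0}^Nw_nz^n$ prepares the normalized control state
$\sum_nw_n\ket{n}$, applies $U^n$ conditioned on $n$, and measures in the
Fourier basis. The result $l\in\{0,\dots,N\}$ has amplitude
\begin{equation}
 M^{-1/2}w(z/\zeta_l),\qquad \zeta_l=e^{2\pi il/M},
\end{equation}
and gives the estimate $2\pi l/M$. The known way to save space is as follows
\cite{Najafi23,Kristjuhan26}. Factor $M$ into radices of size at most $\beta$,
and suppose that the control state has Schmidt rank at most $\chi$ across each
cut between consecutive digits of $n$. The digits can be generated one at a
time from a $\chi$ level memory \cite{Schon05}, beginning with the most
significant. Each digit controls its power of $U$, and is measured by the
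semiclassical Fourier transform before the next is generated. This uses $M-1$
calls and a meter with
\begin{equation}\label{mps}
 D\le\beta\chi .
\end{equation}
For $M=2^m$ every window has $\chi\le2^{m/2}$, so at most $m/2+1$ qubits are
needed. Our second result says that no other method saves more than two of
these.
\begin{quote}
(R2) \emph{Any phase estimation circuit with $N\ge1$ calls which reproduces,
for all $\phi$, the outcome probabilities of the window $w(z)\propto(1+z)^N$
has $D\ge\frac12\sqrt{N+1}$. For $N=2^m-1$, it has at least $m/2-1$ qubits.}
\end{quote}

To see this, note that the result $l$ has probability proportional to
$|z+\zeta_l|^{2N}$. The amplitude of any leaf reporting $l$ must vanish to
order $N$ at $-\zeta_l$, so it is a multiple of $(z+\zeta_l)^N$. Put
$k=\lfloor\sqrt N\rfloor$, and take a node with $k$ calls remaining and
$\psi\ne0$. On the unit circle,
\begin{equation}
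 |f|^2=\sum_l\mu_l|z+\zeta_l|^{2N}
 =\sum_{n=-N}^N\binom{2N}{N+n}z^n\sum_l\mu_l\zeta_l^{-n},
\end{equation}
with weights $\mu_l\ge0$ which are not all zero. The inner sum vanishes for the
$k$ consecutive values $N-k<n\le N$. By the Vandermonde determinant, at least
$k+1$ of the weights are nonzero.

Choose $k+1$ such values of $l$, and consider the $k(k+1)$ polynomials
$z^j(z+\zeta_l)^N$ with $0\le j<k$. They are linearly independent, by a
classical argument on powers of linear forms \cite{Geramita98}. For each $l$
they span the same space as the derivatives
$\partial_\zeta^j(z+\zeta)^{N+k-1}$, $j<k$, at $\zeta=\zeta_l$. On comparing
powers of $z$, a linear relation would give a nontrivial combination of the
values $g^{(j)}(\zeta_l)$ which vanishes for every polynomial $g$ of degree
below $N+k$. Hermite interpolation rules this out, as $k(k+1)\le N+k$. On the
other hand, \eqn{cut} puts all these polynomials in the span of the components
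of $z^j\psi(z)$ with $0\le j<2k$. Therefore $k(k+1)\le2kD$, and (R2) follows
from $(k+1)^2\ge N+1$.

We now drop the requirement of exact simulation, and ask only for a good
confidence interval. Fix $c>0$, and let $\phi$ be uniformly distributed. Let
$S(N,D)$ be the supremum, over phase estimation circuits with $N$ calls and a
$D$ level meter, of the probability that the estimate lies within $c/N$ of
$\phi$ modulo $2\pi$. Adding a known random offset to the phase makes the
success probability the same for all $\phi$, so this also describes the worst
case.

For large $N$, the benchmark is the continuous variable QND measurement whose
meter is confined to an interval of unit length. By the \emph{spectrum} of a
function we mean the support of its Fourier transform. Let $\mathcal P$ project
$L^2(\mathbb R)$ onto the functions with spectrum in $[-\frac12,\frac12]$, and
let $1_c$ be the indicator of $[-c,c]$. We use the following standard facts
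about prolate spheroidal functions \cite{Slepian61}. The compact operator
$\mathcal P1_c\mathcal P$ has a simple largest eigenvalue $\lambda$. Its
normalized eigenfunction $W$ is real and even, is positive on $[-c,c]$, and
satisfies
\begin{equation}\label{prolate}
 W=\lambda^{-1}\mathcal P(1_cW).
\end{equation}
On $[-\frac12,\frac12]$, the Fourier transform $\widehat W(t)$ is a positive
multiple of $W(2ct)$. With an unrestricted meter, the optimal confidence tends
to $\lambda$ as $N\to\infty$ \cite{vanDam07,Imai09}. Our third result bounds
the loss caused by a finite meter.
\begin{quote}
(R3) \emph{For every $c>0$ there is a $D_0$ such that, for each $D\ge D_0$ and
all sufficiently large $N$,}
\begin{equation}\label{main}
 e^{-D^8}\le\lambda-S(N,D)\le e^{-D}.
\end{equation}
\end{quote}
Since $S$ is nondecreasing in $D$, every fixed meter stays a positive distance
below $\lambda$ as $N\to\infty$. For small $\eta$, the least number of qubits
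which comes within $\eta$ of $\lambda$ for all large $N$ lies between
$\frac18\log_2\ln(1/\eta)$ and $\log_2\ln(1/\eta)+1$.

The right hand inequality is an application of the matrix product method. By
\eqn{prolate}, $\widehat W$ agrees on $[-\frac12,\frac12]$ with the transform
of a function supported in $[-c,c]$. Its Taylor polynomial of degree below
$\chi=\lfloor D/3\rfloor$ thus has error $O((c/2)^\chi/\chi!)=o(e^{-D})$ there.
Let $M$ now be the largest number of the form $2^i3^j$ not exceeding $N+1$.
Then $M/N\to1$, because $\ln2/\ln3$ is irrational. For $0\le n<M$, take $w_n$
proportional to the value of the Taylor polynomial at $n/M-\frac12$. A
polynomial of degree below $\chi$ in $n'+n''$ is a sum of $\chi$ products of a
function of $n'$ and a function of $n''$, so \eqn{mps} applies with $\beta=3$.
The success probability is $\int_{-c/N}^{c/N}|w(e^{i\phi})|^2d\phi/2\pi$. By
convergence of Riemann sums, it tends to the expectation of $1_c$ in a unit
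vector within $o(e^{-D})$ of $W$, as required.

We divide the proof of the left hand inequality into four steps. Throughout,
$D$ is large, the constants in $O(\cdot)$ depend only on $c$, and $o(\cdot)$
refers to $D\to\infty$. We write $\sinc x=(\sin x)/x$, and set
\begin{gather}
 \ell=\lceil\ln^2D\rceil,\qquad H=4D^3\ell^3,\qquad L=D^7\ell^8,\qquad
 r=L/D,\qquad J=L\ell^2,\nonumber\\
 s=e^{-D\ell},\qquad Y=L\ell/s,\qquad \eta=e^{-D^8}.
\end{gather}
These choices give $Y^{H^2}=e^{o(L)}$ and $J=o(D^8)$. Suppose, for a
contradiction, that for arbitrarily large $N$ some circuit succeeds with
probability above $\lambda-\eta$.

The first step is to pass to a continuous variable. Let $k=\lceil2sN\rceil$.
The success probability is an average over the nodes with $k$ calls remaining.
At one of these nodes, therefore, the arcs of half width $c/N$ around the
estimates carry a fraction at least $\lambda-\eta$ of
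$\sum_b\int|f_b|^2d\phi$. Regard $\phi$ as a real variable, fix a nonzero
$g\in L^2(\mathbb R)$ with spectrum in $[-\frac12,\frac12]$, and multiply both
$f$ and $\psi$ by
\begin{equation}
 e^{-iN\phi/2}g\bigl(\sqrt N(\phi-\phi_0)\bigr).
\end{equation}
Averaging over $\phi_0\in[0,2\pi)$ restores the uniform weight on the circle.
All but a vanishing part of this weight has $|\phi-\phi_0|\le1$, where each arc
has at most one copy. For some $\phi_0$ we can thus replace each arc by a
single real interval, at a loss which vanishes as $N\to\infty$.

In the variable $x=(N+\sqrt N)\phi$, the spectrum of $f$ lies in
$[-\frac12,\frac12]$. The intervals have centres $\theta_b$, say, and half
width $c(1+N^{-1/2})$. Trimming this to $c$ also has vanishing cost, since
$|f_b(x)|^2\le\|f_b\|_2^2/2\pi$. Fixing a large $N$ and normalizing, we obtain
$f=R\psi$ with $\|f\|_2=\|\psi\|_2=1$ and
\begin{equation}\label{success}
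 \sum_b\int_{|x-\theta_b|\le c}|f_b|^2dx\ge\lambda-2\eta .
\end{equation}
By \eqn{cut}, the spectrum of $|f|^2=|\psi|^2$ lies in $[s-1,1-s]$, and that of
$R$ lies in $[0,3s]$. Bernstein's inequality therefore bounds the derivatives
of $R$ in operator norm,
\begin{equation}\label{bernstein}
 \|R^{(q)}(x)\|\le(3s)^q .
\end{equation}
Write $f_b=\alpha_bW(x-\theta_b)+e_b$, with the two terms orthogonal, and let
$\mu=\sum_b|\alpha_b|^2\delta_{\theta_b}$. Since $\lambda$ is simple and
isolated, \eqn{success} gives $\sum_b\|e_b\|_2^2=O(\eta)$. Hence $\mu$ has
total mass between $\frac12$ and $1$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{E}
 E=W^2*\mu-|f|^2\quad\mbox{satisfies}\quad\|E\|_1=O(\sqrt\eta).
\end{equation}

The second step is to find a place where all errors are small compared with the
local mass of $\mu$. Put $\nu=1-s/2$, and define
\begin{equation}
 \sigma(x)=\sinc^{2L}\Bigl(\frac{sx}{8L}\Bigr),\qquad
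 g_j(x)=x^j\sigma(x)e^{i\nu x}\quad(0\le j\le2H^2).
\end{equation}
We have $\sigma\ge\frac12$ on $[-1,1]$, and
$0\le\sigma(x)\le\min\{1,(8Y/\ell|x|)^{2L}\}$ everywhere. The spectrum of $g_j$
lies in $[1-3s/4,1-s/4]$. On this interval the transform of $|f|^2$ vanishes,
while the transform of $W^2$ is
\begin{equation}
 V(t)=\frac1{2\pi}\int_{t-1/2}^{1/2}\widehat W(u)\widehat W(t-u)\,du .
\end{equation}
As $\widehat W$ is smooth and positive on $[-\frac12,\frac12]$, we have
$1/V=O(1/s)$ and $V'=O(1)$ on the interval. Define $\gamma_j$ by
$\widehat\gamma_j=\widehat g_j/V$. Then $g_j*\mu=\gamma_j*E$, and
\begin{equation}\label{deconv}
 \|\gamma_j\|_1=O\bigl(\|\widehat\gamma_j\|_2+\|\widehat\gamma_j'\|_2\bigr)
 =O(s^{-2})\,\|(1+|x|)g_j\|_2\le Y^{O(H^2)}=e^{o(L)} .
\end{equation}
Now consider the two functions
\begin{equation}
 F_1(y)=\int\frac{d\mu(x)+|\psi(x)|^2dx}{1+(x-y)^2},\qquad
 F_2(y)=\sum_{|\theta_b-y|\le2Y}\|e_b\|_2^2+\sum_{j=0}^{2H^2}|(g_j*\mu)(y)| .
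\end{equation}
We have $\int F_1\le2\pi$. Equations (\ref{E}) and (\ref{deconv}) give
$\int F_2\le e^{o(L)}\sqrt\eta\le\eta^{1/3}$. Since
$\int\mu([y-1,y+1])\,dy\ge1$, there is a point $y$ at which
$F_1+\eta^{-1/3}F_2<8\mu([y-1,y+1])$. Move this point to the origin, and
multiply $f$ and $\psi$ by a constant, rescaling $\alpha_b$, $e_b$ and $\mu$
with them, so that
\begin{equation}\label{local}
 \mu([-1,1])=1,\qquad F_1(0)\le8,\qquad F_2(0)\le8\eta^{1/3}.
\end{equation}

The third step shows that there are many well separated estimates. For a monic
polynomial $P$ of degree at most $H^2$, with all its zeros in $[-Y,Y]$, let
\begin{equation}
 \mathcal I(P)=\int P^2\sigma\,d\mu .
\end{equation}
The coefficients of $P^2$ are at most $e^{o(L)}$ in modulus, so \eqn{local}
gives $|\int P^2\sigma e^{i\nu x}d\mu|\le\frac14$. Suppose that $P=(x-u)P_u$.
Integrating $1-\cos\nu(x-u)\le(x-u)^2/2$ against $P_u^2\sigma\,d\mu$ gives
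$\mathcal I(P_u)-\frac14\le\frac12\mathcal I(P)$. As $\mathcal I(1)\ge\frac12$,
induction on the degree shows that
\begin{equation}\label{grow}
 \mathcal I(P)\ge\mathcal I(P_u)\ge\tfrac12 .
\end{equation}

Divide the line into cells of length $1/H$. Call a cell \emph{heavy} if its
centre lies in $[-Y,Y]$ and its mass under $\mu$ is at least $e^{-L}$. Suppose
that there were at most $H^2$ heavy cells, and let the zeros of $P$ be their
centres. By \eqn{grow}, the heavy cell with centre $u$ contributes at most
$\mathcal I(P_u)/4H^2\le\mathcal I(P)/4H^2$ to $\mathcal I(P)$. The other cells
with centres in $[-Y,Y]$ contribute at most $e^{-L+o(L)}$ in all. On the
remaining cells $|x|\ge Y-1$, and
\begin{equation}
 (1+x^2)P^2\sigma\le(3|x|)^{2H^2+2}\Bigl(\frac{8Y}{\ell|x|}\Bigr)^{2L}=o(1)
\end{equation}
uniformly, so they contribute $o(1)$ by \eqn{local}. Thus
$\mathcal I(P)\le\frac14\mathcal I(P)+o(1)$, which contradicts
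$\mathcal I(P)\ge\frac12$.

There are therefore more than $H^2$ heavy cells. Working from left to right, we
can select $H/\ell=4D^3\ell^2$ of them whose centres are at least $\ell$ apart.
Either some $2D$ consecutive selected centres lie in an interval of length
$D^8$, or we can keep one in every $2D$ and obtain gaps larger than $D^8$. This
gives heavy cells $C_1,\dots,C_p$, with centres $x_1,\dots,x_p$, of one of two
kinds:
\begin{itemize}
\item[(a)] $p=2D$, and $\ell\le|x_i-x_j|\le D^8$ for $i\ne j$. In this case set
$q=r$.
\item[(b)] $p=2D^2\ell^2$, and $D^8\le|x_i-x_j|\le2Y$ for $i\ne j$. In this
case set $q=J$.
\end{itemize}
In both cases $r\le q$ and $pr=2Dq$.

The fourth step shows that the meter cannot hold these estimates. As in the
auxiliary function method of Diophantine approximation, we construct an
approximate relation by counting dimensions, and then prove that no such
relation can exist. Combine the leaves in each cell by setting
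\begin{equation}
 h_i=\frac1{\mu(C_i)}\sum_{\theta_b\in C_i}\bar\alpha_bf_b=R_i\psi ,
\end{equation}
where $R_i$ is the same combination of the rows of $R$. The vector of
coefficients has norm $\mu(C_i)^{-1/2}\le e^{L/2}$. Let $\mu_i$ be the
restriction of $\mu$ to $C_i$, normalized to unit mass. Equations
(\ref{prolate}) and (\ref{local}) give
\begin{equation}\label{h}
 h_i=\mathcal P\Omega_i+\epsilon_i,\qquad
 \Omega_i=\lambda^{-1}(1_cW)*\mu_i,\qquad
 \|\epsilon_i\|_2\le3e^{L/2}\eta^{1/6}.
\end{equation}
The function $\Omega_i$ is nonnegative, is $O(1)$, and is supported in
$|x-x_i|\le c+1$. It is bounded below on $|x-x_i|\le c/2$ by a positive
constant depending only on $c$.

Let $\tilde R_i$ be the Taylor polynomial of $R_i$ at $x_1$, of degree below
$q$. There are polynomials $a_i$ of degree below $r$, not all zero, such that
\begin{equation}\label{relation}
 \sum_{i=1}^pa_i\tilde R_i=0 ,
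\end{equation}
because this is a system of $D(r+q-1)<pr$ homogeneous linear equations in $pr$
unknowns. Let $\|a_i\|$ be the largest modulus of a coefficient of $a_i$ in
powers of $x-x_i$. Then
\begin{equation}\label{norms}
 |a_i(x)|\le\|a_i\|(1+|x-x_i|)^r,\qquad
 \int_{|x-x_i|\le c/2}|a_i|^2dx\ge e^{-O(r)}\|a_i\|^2 .
\end{equation}
The second bound follows by expanding in the orthonormal Legendre polynomials
of that interval, whose coefficients are at most $e^{O(r)}$.

We need a test function which isolates one cell. Put
$Q_i(x)=\prod_{j\ne i}(x-x_j)^{2r}$ in case (a), and $Q_i=1$ in case (b). In
both cases $Q_i(x_i)\ge1$, and
\begin{equation}\label{flat}
 e^{-O(r)}\le Q_i(x)/Q_i(x_i)\le e^{O(r)}\qquad\mbox{for }|x-x_i|\le c+1,
\end{equation}
since in case (a) we have $\sum_{j\ne i}|x_i-x_j|^{-1}=O(\ell^{-1}\ln D)=O(1)$.
Let the index $*$ maximize $\|a_i\|Q_i(x_i)$, and scale the solution of
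\eqn{relation} so that $\|a_*\|=1$. Define
\begin{equation}
 T(x)=\overline{a_*(x)}\,\frac{Q_*(x)}{Q_*(x_*)}\,B(x),\qquad
 B(x)=\sinc^{2J}\Bigl(\frac{x-x_*}{4J}\Bigr).
\end{equation}
Each $a_iT$ is $B$ times a polynomial of degree at most $4L$, so it is square
integrable with spectrum in $[-\frac12,\frac12]$. The projector $\mathcal P$
may therefore be dropped in an integral against $a_iT$. Equations (\ref{h}) and
(\ref{relation}) now yield
\begin{equation}\label{test}
 \sum_i\int a_iT\,\Omega_i\,dx
 =\sum_i\int a_iT\,(R_i-\tilde R_i)\psi\,dx-\sum_i\int a_iT\,\epsilon_i\,dx .
\end{equation}

On the left of \eqn{test}, the term $i=*$ has a nonnegative integrand, and
$B\ge\frac12$ on its support. By Eqs.~(\ref{norms}) and (\ref{flat}), this term
is at least $e^{-O(r)}$. For $i\ne*$, put $\Delta_i=|x_i-x_*|\ge\ell$. On the
support of $\Omega_i$ we have
\begin{equation}
 |a_i|\le e^{O(r)}\frac{Q_*(x_*)}{Q_i(x_i)},\qquad
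 |a_*|\le e^{O(r)}\Delta_i^r,\qquad
 Q_*B\le e^{O(r)}Q_i(x_i)\Delta_i^{-2r}.
\end{equation}
The first bound uses the choice of $*$. In case (a), the last bound follows
from $Q_*=Q_i\,(x-x_i)^{2r}/(x-x_*)^{2r}$ and \eqn{flat}. In case (b), it
follows from $B\le(5J/\Delta_i)^{2J}\le\Delta_i^{-2r}$, which holds because
$5J\le\Delta_i^{9/10}$ and $J\ge10r$. The terms with $i\ne*$ thus total at most
$p\,e^{O(r)}\ell^{-r}$, which is negligible as $\ell\to\infty$. The left side
of \eqn{test} therefore has modulus at least $e^{-O(r)}=e^{-O(L/D)}$.

To bound the right side, put $\omega(x)=\max\{1,|x-x_*|/4J\}$, so that
$B\le\omega^{-2J}$. For all $i$ we have $1+|x-x_i|\le Z\omega$, where $Z=2D^8$
in case (a) and $Z=3Y$ in case (b). Using $\|a_i\|\le Q_*(x_*)$, and Taylor's
theorem with \eqn{bernstein}, we find
\begin{equation}
 |a_iT|\le\Gamma\,\omega^{4L-2J},\qquad
 |R_i-\tilde R_i|\le e^{L/2}\tau\,\omega^{J},\qquad \tau=\frac{(3sZ)^q}{q!},
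\end{equation}
where the two cases give
\begin{align}
 \mbox{(a)}\qquad&\Gamma=Z^{4L}=e^{O(L\ln D)},
  &\tau&\le(6sD^8)^r=e^{-(1-o(1))L\ell},\nonumber\\
 \mbox{(b)}\qquad&\Gamma=Z^{2r}=e^{O(L\ell)},
  &\tau&\le(9e/\ell)^J\le e^{-L\ell^2}.
\end{align}
In both cases $\Gamma\tau\le e^{-L\ell/2}$. By \eqn{local} and the
Cauchy--Schwarz inequality,
\begin{equation}
 \int\omega^{4L-J}|\psi|\,dx
 \le\Bigl(8\int(1+x^2)\,\omega^{-4}dx\Bigr)^{1/2}\le Y^{O(1)} .
\end{equation}
The first sum on the right of \eqn{test} is thus at most $e^{O(L)-L\ell/2}$ in
modulus. By \eqn{h}, the second is at most
$e^{O(L\ell)}\eta^{1/6}=e^{-(1/6-o(1))D^8}$. Both are smaller than $e^{-L}$,
whereas the left side has modulus at least $e^{-O(L/D)}$. For large $D$ this is
a contradiction, and (R3) is proved.

The last step also explains why the variance behaves differently. The sine
window of Ref.~\cite{Najafi23} is a sum of two exponentials, so the role of
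$1_cW$ is played by two point masses. A polynomial can vanish at both points,
and the lower bound in \eqn{norms} has no analogue. For the prolate window,
$1_cW$ fills an interval.

We have shown that, on a large target, QND measurement of an unknown unitary
and phase estimation are the same procedure with the same resources. We have
also found the number of meter qubits needed for exact simulation of a general
window, and the order of the number needed to approach the optimal confidence.
The gap guaranteed by \eqn{main} is very small, and is consistent with the good
practical accuracy of three qubits \cite{Kristjuhan26}. We have not determined
the true power of $D$ in its exponent. It would be interesting to know whether
the matrix product method is optimal in this finer sense, and whether the
converse (R1) survives when the measurement is only approximately QND.

\end{document}
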